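# Positivity of Koornwinder moments of every shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rains conjectured that the numerator of every Koornwinder moment has nonnegative coefficients in the six parameters of the open exclusion process. We prove that, for every partition and with all six parameters free, it is a positive polynomial once the two rates at one boundary are written in Askey–Wilson coordinates. In particular it is strictly positive for all positive parameter values. We also prove the conjecture as stated for all hook shapes, and for all partitions when $q=0$, when $q=1$, and when $\xi=0$. These cases contain every previously known case. The full conjecture remains open.

## 1. Introduction

Let $D,E,\langle W|,|V\rangle$ be the solution from [9] of the matrix ansatz [7] for the asymmetric exclusion process:
$$DE-qED=D+E,\quad \langle W|(\alpha E-\gamma D)=\langle W|,\quad(\beta D-\delta E)|V\rangle=|V\rangle,\quad\langle W|V\rangle=1.\tag{1}$$
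Put $X=\xi D+E$ and $Z_N=\langle W|X^N|V\rangle$. The $Z_N$ are the moments of rescaled Askey–Wilson polynomials. For a partition $\lambda=(\lambda_1,\dots,\lambda_n)$, with zero parts allowed, the *Koornwinder moment* [6] and its numerator are
$$K_\lambda=\frac{\det(Z_{\lambda_i+2n-i-j})_{i,j=1}^n}{\det(Z_{2n-i-j})_{i,j=1}^n},\qquad \widetilde K_\lambda=K_\lambda\prod_{(i,j)\in\lambda}\bigl(\alpha\beta-\gamma\delta q^{2n-2+j-i}\bigr).$$
By [3, Proposition 6.4], $\widetilde K_\lambda$ is a polynomial and is the minimal numerator of $K_\lambda$.

**Rains' conjecture** ([6, Conjecture 4.4], made precise in [3]). $\widetilde K_\lambda\in\mathbb N[\alpha,\beta,\gamma,\delta,\xi,q]$.

### Previous results

The conjecture was known in three cases:

- one-row shapes, by Corteel–Williams [5] and Corteel–Mandelshtam–Williams [4];
- one-column shapes, by Cho–Kim–Kim [2];
- all shapes at $(\xi,q)=(1,0)$ and $(\xi,q)=(1,1)$, by Cho–Kim–Kim–Lee–Liu–Song [3].

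Cho [1] proved an analogue, in different variables, for a two-parameter subfamily of the Askey–Wilson polynomials.

For general $\lambda$, even the numerical inequality $\widetilde K_\lambda>0$ for all positive parameters appears to have been open. One obstacle is that the moment functional can be indefinite. For example, when $\gamma=\delta=0$ we have $Z_0Z_2-Z_1^2=\xi(\alpha+\beta+q-1)/(\alpha\beta)$, which takes both signs.

### New results

Parametrize the right boundary by $b$ and $R$:
$$\beta=\frac1{(1+b)R},\qquad \delta=\beta br,\qquad\text{where } r=1-(1-q)R.\tag{2}$$
Here $b$ and $-r$ are the two Askey–Wilson parameters usually attached to $(\beta,\delta)$.

**Theorem A.** *For every partition $\lambda$, the quantity $\beta^{-|\lambda|}\widetilde K_\lambda$ can be written as a polynomial in $\alpha,\gamma,\xi,q,b,r,R$ with nonnegative integer coefficients. Moreover:*

1. *For all real $\beta,\delta,q\ge0$, the polynomial $\widetilde K_\lambda$ has nonnegative coefficients in $\alpha,\gamma,\xi$. The same holds with $(\alpha,\gamma)$ and $(\beta,\delta)$ exchanged.*
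2. *For all nonnegative values of the six parameters, $\widetilde K_\lambda\ge\beta^{|\lambda|}s_\lambda(1,q,\dots,q^{n-1})$, where $s_\lambda$ is the Schur polynomial. In particular $\widetilde K_\lambda>0$ when the parameters are positive.*

**Theorem B.** *Rains' conjecture holds in each of the following cases, with all remaining parameters free:*

1. *$\lambda$ is a hook, that is, $\lambda_2\le1$;*
2. *$q=1$ and $\lambda$ is arbitrary;*
3. *$q=0$ and $\lambda$ is arbitrary;*
4. *$\xi=0$ and $\lambda$ is arbitrary.*

*Furthermore, if $\gamma=0$ or $\delta=0$, then every $\widetilde K_\lambda$ has nonnegative coefficients in $q-1$ and the other four parameters.*

At $q=1$ we also prove the extension of the conjecture to mixed moments proposed in [3, Conjecture 4.7].

### Method

We replace the Jacobi matrix of the Askey–Wilson polynomials by a sequence of tridiagonal matrices, one for each time step, and prove that these are totally positive. Clearing denominators by shifting a parameter is inspired by [1], and the lattice of [2] has similarly shifted weights. Lemma 4 below is the standard production-matrix argument (see [8]) with time-dependent matrices.

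We write $[k]=1+q+\dots+q^{k-1}$ and $[k]!=[1]\cdots[k]$. We write $f\succeq0$ if $f$ is a Laurent polynomial with nonnegative integer coefficients. Since $\widetilde K_\lambda$ is a polynomial, the conjecture says $\widetilde K_\lambda\succeq0$.

## 2. Reduction to a difference operator

For $t\ge0$ put
$$\delta_t=\delta q^t,\qquad \Delta_t=\alpha\beta-\gamma\delta_t,\qquad Q_t=\beta D-\delta_tE,\qquad M_t(z)=\begin{pmatrix}z+\delta_t&\beta\\ \delta_t&qz+\beta\end{pmatrix}.$$
The first two relations in (1) give
$$Q_{t+1}\,(D,\ E)=(D,\ E)\,M_t(Q_t),\qquad \Delta_t\langle W|(D,\ E)=\langle W|(\alpha Q_t+\delta_t,\ \gamma Q_t+\beta).\tag{3}$$
Define an operator on polynomials in $z$ by
$$\mathcal X_tf=(\alpha z+\delta_t,\ \gamma z+\beta)\;f(M_t(z))\binom{\xi}{1}.$$
By (3), $\Delta_t\langle W|f(Q_{t+1})X=\langle W|(\mathcal X_tf)(Q_t)$. Hence the polynomials $F^{(t)}_N=\mathcal X_t\mathcal X_{t+1}\cdots\mathcal X_{t+N-1}1$ satisfy
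$$\Delta_t\cdots\Delta_{t+N-1}\,\langle W|X^N=\langle W|F_N^{(t)}(Q_t).\tag{4}$$

Let $c_k=\xi\alpha+\gamma q^k$ and $C_k=c_0\cdots c_{k-1}$. The polynomial $\mathcal X_tz^k$ has nonnegative coefficients and leading term $c_kz^{k+1}$. By induction,
$$F_N^{(t)}=\sum_{j\le N}f_j\,C_jz^j\qquad\text{with } f_j\succeq0,\ f_N=1.\tag{5}$$

Equation (4) with $t=0$ shows that the relations (1) determine $Z_N$. Transposing (1) and exchanging $D$ and $E$ therefore gives the particle–hole symmetry
$$\widetilde K_\lambda(\xi;\alpha,\beta,\gamma,\delta;q)=\xi^{|\lambda|}\widetilde K_\lambda(\xi^{-1};\beta,\alpha,\delta,\gamma;q).\tag{6}$$

### Newton bases

We will need one extra parameter. Treat $\beta,b,R$ as independent, keep $r=1-(1-q)R$ and $\delta=\beta br$, and put
$$v=\beta(1+b)R.$$
Thus (2) is the case $v=1$. In the coordinates $(\beta,\delta,v)$, neither $\mathcal X_t$ nor $F_N^{(t)}$ depends on $v$.

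Put $b_j=bq^j$ and $R_k=[k]+q^kR$. Then
$$R_k=R+[k]r,\qquad R_k=qR_{k-1}+1,\qquad(1-q)R_k=1-rq^k.\tag{7}$$
Define nodes and Newton polynomials by
$$z_{t,k}=\beta(1+b_{t-k})R_k,\qquad p_{t,k}(z)=\prod_{0\le j<k}(z-z_{t,j}),\qquad \chi_n=p_{n-1,n}.$$

**Lemma 1.** *For all $t,k\ge0$,*
$$p_{t+1,k}(M_t(z))=p_{t,k}(z)\begin{pmatrix}1&0\\0&q^k\end{pmatrix}+\beta[k]\,p_{t,k-1}(z)\binom{1}{rq^{k-1}}\,(b_{t+1-k},\ 1).$$
*In particular, $\chi_{t+1}(z)$ divides every entry of $\chi_{t+2}(M_t(z))$.*

*Proof.* Let $\kappa=\operatorname{diag}(1,q)$. Using (7), one checks entry by entry that
$$M_t(z)-z_{t+1,k}=(z-z_{t,k})\kappa+\beta\binom1{rq^k}(b_{t-k},\ 1),$$
and, for $k\ge1$, that
$$M_t(z)-z_{t+1,k}=(z-z_{t,k-1})\kappa+\beta\binom{1}{-b_{t+1-k}}(-rq^{k-1},\ 1).$$

The lemma is trivial for $k=0$. To pass from $k$ to $k+1$, multiply on the right by $M_t(z)-z_{t+1,k}$. Use the first expression on the first summand and the second expression on the second summand. The row $(b_{t+1-k},1)$ kills the rank-one part of the second expression. The result is
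$$p_{t,k+1}\,\kappa^{k+1}+\beta\,p_{t,k}\left[\binom1{rq^{2k}}+[k]\binom{q}{rq^k}\right](b_{t-k},\ 1).$$
The bracket equals $[k+1]\binom{1}{rq^k}$. ∎

For polynomials $f_0,\dots,f_{n-1}$, let $\mathcal D_n(f_0,\dots,f_{n-1})$ be the determinant of their remainders modulo $\chi_n$ in the basis $1,z,\dots,z^{n-1}$. Any basis of monic polynomials of degrees $0,\dots,n-1$ gives the same value.

Put $N_i=\lambda_{n-i}+i$, so that $N_0<\dots<N_{n-1}$. Write $F_N=F_N^{(n-1)}$ and define
$$\widetilde K_\lambda(v)=\frac{\mathcal D_n(F_{N_0},\dots,F_{N_{n-1}})}{C_0C_1\cdots C_{n-1}}.\tag{8}$$

**Proposition 2.** $\widetilde K_\lambda=\widetilde K_\lambda(1)$.

*Proof.* Let $v=1$. We claim that $\chi_{t+1}(Q_t)\,w|V\rangle=0$ for every word $w$ in $D,E$ of length at most $t$. For $t=0$ this says $Q_0|V\rangle=|V\rangle$. Suppose it holds for $t$. By (3) and Lemma 1, $\chi_{t+2}(Q_{t+1})$ kills $Dw|V\rangle$ and $Ew|V\rangle$. It therefore also kills $|V\rangle=\beta D|V\rangle-\delta E|V\rangle$. This proves the claim.

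So for $0\le j<n$, the functional $f\mapsto\langle W|f(Q_{n-1})X^j|V\rangle$ depends only on $f$ modulo $\chi_n$. By (4), it sends $F_N$ to $\Delta_{n-1}\cdots\Delta_{n+N-2}\,Z_{N+j}$. Hence
$$\det(Z_{N_i+j})_{i,j=0}^{n-1}\,\prod_i\Delta_{n-1}\cdots\Delta_{n+N_i-2}=\text{const}\cdot\mathcal D_n(F_{N_0},\dots,F_{N_{n-1}}),$$
with a constant independent of $\lambda$.

Divide by the same identity for $\lambda=(0^n)$, where $\mathcal D_n=C_0\cdots C_{n-1}$ by (5). The remaining factors $\Delta$ are exactly $\Delta_{2n-2+j-i}$ for $(i,j)\in\lambda$. ∎

## 3. Totally positive transfer matrices

Fix $t$ and abbreviate
$$x_k=b_{t-k},\qquad a_k=\alpha+\gamma rq^k,\qquad g_k=[k](1+\xi x_{k-1}).$$
Since $\delta_t=\beta rq^kx_k$ for every $k$, Lemma 1 gives
$$\mathcal X_tp_{t+1,k}=\bigl(c_kz+\beta q^k(1+\xi rx_k)\bigr)p_{t,k}+\beta g_k\bigl(a_{k-1}z+\beta rq^{k-1}(1+x_{k-1})\bigr)p_{t,k-1}.$$
Now use $zp_{t,k}=p_{t,k+1}+z_{t,k}p_{t,k}$, and rescale by setting $\hat p_{t,k}=\beta^{-k}C_k\,p_{t,k}$. We obtain
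$$\beta^{-1}\mathcal X_t\hat p_{t+1,k}=\hat p_{t,k+1}+d_k\,\hat p_{t,k}+\ell_k\,\hat p_{t,k-1},$$
where $\ell_0=0$ and
$$\begin{aligned}d_k&=c_k(1+x_k)R_k+q^k(1+\xi rx_k)+g_ka_{k-1},\\ \ell_{k+1}&=c_k\,g_{k+1}(1+x_k)(a_kR_k+rq^k).\end{aligned}\tag{9}$$

Let $J_t$ be the tridiagonal matrix with rows $0,\dots,t$ and columns $0,\dots,t+1$ whose row $k$ has entries $1,d_k,\ell_{k+1}$ in columns $k-1,k,k+1$. Let $\mathbf e=(1,0,\dots,0)^T$, and let $A^{(t)}$ be the matrix whose column $N\ge0$ is $J_tJ_{t+1}\cdots J_{t+N-1}\mathbf e$. Then
$$\beta^{-N}F_N^{(t)}\equiv\sum_{k\le t}A^{(t)}_{k,N}\,\hat p_{t,k}\pmod{\chi_{t+1}}.\tag{10}$$
Consequently (8) becomes
$$\widetilde K_\lambda(v)=\beta^{|\lambda|}\det\bigl(A^{(n-1)}_{k,N_i}\bigr)_{k,i=0}^{n-1}.\tag{11}$$

Let $\mathbb S$ be the semiring generated by $\alpha,\gamma,\xi,q,b,r$ and the elements $(1+b_j)R$ for $j\ge0$. All entries of $J_t$ lie in $\mathbb S$. Call a matrix *totally positive* over a semiring if all its minors lie in that semiring.

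**Proposition 3.** *Every $J_t$ is totally positive over $\mathbb S$.*

*Proof.* Consider a minor of a tridiagonal matrix with rows $i_1<i_2<\cdots$ and columns $j_1<j_2<\cdots$. If $i_s\ne j_s$, the submatrix is block triangular, with the entry $(i_s,j_s)$ as a $1\times1$ diagonal block. So every minor is a product of entries and of principal minors on intervals. It suffices to treat the latter.

Fix $m\le t$. Let $\Pi_k$ be the principal minor on $\{k,\dots,m\}$, with $\Pi_{m+1}=1$ and $\Pi_{m+2}=0$. Then $\Pi_k=d_k\Pi_{k+1}-\ell_{k+1}\Pi_{k+2}$. For $0\le k\le m$ define
$$\begin{aligned}U_k&=\Pi_{k+1}-g_{k+1}a_k\Pi_{k+2},\\ Y_k&=(1+\xi rx_k)\Pi_{k+1}-rc_kg_{k+1}(1+x_k)\Pi_{k+2}.\end{aligned}$$
By (9),
$$\Pi_k=g_ka_{k-1}\Pi_{k+1}+c_k(1+x_k)R_kU_k+q^kY_k.\tag{12}$$
For $k\ge1$ this gives
$$U_{k-1}=c_k(1+x_k)R_kU_k+q^kY_k.\tag{13}$$

The key point is that
$$\Xi:=(1+\xi rx_k)a_k-rc_k(1+x_k)=(1-\xi r)(\alpha-\gamma rb_t)$$
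does not depend on $k$. Using this at the indices $k-1$ and $k$ respectively gives
$$Y_{k-1}=(1+\xi rx_{k-1})U_{k-1}+g_k\,\Xi\,\Pi_{k+1},\qquad \Xi\,\Pi_{k+1}=a_kY_k-rc_k(1+x_k)U_k.$$
By (7) we also have
$$(1+\xi rx_{k-1})R_k-rg_k=(R_k-r[k])+\xi rx_{k-1}(R_k-[k])=R(1+\xi rb_{t+1}).$$
Combining these identities with (13) yields
$$Y_{k-1}=c_k(1+x_k)R\,(1+\xi rb_{t+1})\,U_k+\bigl(q^k(1+\xi rx_{k-1})+g_ka_k\bigr)Y_k.\tag{14}$$

All coefficients in (12)–(14) lie in $\mathbb S$, and so do $U_m=1$ and $Y_m=1+\xi rx_m$. Downward induction on $k$ gives $U_k,Y_k,\Pi_k\in\mathbb S$. ∎

**Lemma 4.** *Let $J_t,J_{t+1},\dots$ be any matrices of compatible sizes that are totally positive over a semiring. Then the matrix $A^{(t)}$ with columns $J_t\cdots J_{t+N-1}\mathbf e$ is totally positive over that semiring.*

*Proof.* We have $A^{(t)}=[\,\mathbf e\mid J_tA^{(t+1)}\,]$. Prepending the column $\mathbf e$ preserves total positivity. Apply the Cauchy–Binet formula and induct on the largest column index. ∎

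**Proof of Theorem A.** Proposition 3, Lemma 4 and (11) give
$$\beta^{-|\lambda|}\widetilde K_\lambda(v)\in\mathbb S.\tag{15}$$
At $v=1$ this is the first assertion.

Let $\beta>0$ and $\delta,q\ge0$ be real. The function
$$R\mapsto(1/R-\beta)\bigl(1-(1-q)R\bigr)$$
tends to $+\infty$ as $R\to0^+$. Both factors remain nonnegative until one of them first vanishes, which happens at some $R\le1/\beta$. So the function takes the value $\delta$ in that range. This solves (2) with $R>0$ and $b,r\ge0$. Assertion 1 follows, using continuity for $\beta=0$ and (6) for the other boundary.

For assertion 2, note that (15) makes the determinant in (11) nondecreasing in $\alpha$, $\gamma$ and $b$. At $\alpha=\gamma=b=0$ we have $d_k=q^k$ and $\ell_k=0$. Then $A^{(n-1)}_{k,N}$ is the divided difference of $z^N$ at $1,q,\dots,q^k$, so the determinant equals $s_\lambda(1,q,\dots,q^{n-1})$. ∎

**Proof of Theorem B for $q=1$ and for $\gamma\delta=0$.** At $q=1$ we have $r=1$, $b=\delta/\beta$ and $(1+b_j)R=1/\beta$. So (15) gives $\widetilde K_\lambda\succeq0$.

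At $\delta=0$, take $b=0$, $R=1/\beta$ and $r=1+(q-1)/\beta$ in (15). The case $\gamma=0$ follows from (6). ∎

**Mixed moments at $q=1$.** Let $\sigma_{N,k}=K_{(N-k,0^k)}$, with $\sigma_{N,k}=0$ for $N<k$. The mixed moments of [3] are $K_{\lambda,\mu}=\det(\sigma_{\lambda_i+n-i,\,\mu_j+n-j})$.

At $q=1$ the $J_t$ are truncations of a single infinite matrix $J$, and (11) gives $\sigma_{N,k}=(\beta/\Delta_0)^{N-k}(J^N)_{k,0}$. Proposition 3 and Lemma 4 therefore give
$$(\alpha\beta-\gamma\delta)^{|\lambda|-|\mu|}K_{\lambda,\mu}\succeq0.$$
The left side is a polynomial, because each $\Delta_0^{N-k}\sigma_{N,k}$ is. A nonzero polynomial with nonnegative coefficients is not divisible by $\alpha\beta-\gamma\delta$, so it is the minimal numerator of $K_{\lambda,\mu}$.

## 4. The case $\xi=0$

### A second basis

Define operators by
$$T_tf=f(M_t)_{11},\qquad \partial_tf=f(M_t)_{12}/\beta=f(M_t)_{21}/\delta_t.$$
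They do not depend on $v$. By Lemma 1,
$$\partial_tp_{t+1,k}=[k]p_{t,k-1},\qquad T_tp_{t+1,k}=p_{t,k}+\beta[k]b_{t+1-k}\,p_{t,k-1}.\tag{16}$$
It follows that $T_t\partial_{t+1}=\partial_tT_{t+1}$. The first row of $f(M_t)M_t$ gives the operator identities
$$T_tz=zT_t+\delta_t(T_t+\beta\partial_t),\qquad\partial_tz=qz\partial_t+(T_t+\beta\partial_t).\tag{17}$$

For $0\le k\le t$ define the functional
$$\psi_{t,k}(f)=(T_0\cdots T_{t-k-1}\,\partial_{t-k}\cdots\partial_{t-1}f)(v).$$
By (16), it kills multiples of $\chi_{t+1}$ and polynomials of degree less than $k$, and $\psi_{t,k}(z^k)=[k]!$. So these functionals form a basis of the dual of the space of polynomials modulo $\chi_{t+1}$, and
$$\mathcal D_n(f_0,\dots,f_{n-1})=\det\bigl(\psi_{n-1,k}(f_i)/[k]!\bigr).\tag{18}$$

Encode $\psi_{t,k}$ as the monomial $s^k$. Composition on the right with $T_t$ or $\partial_t$ is then multiplication by $1$ or $s$. Moving $z$ to the left with (17) gives
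$$\psi_{t,k}\circ z=q^kv\,s^k+\bigl([k]s^{k-1}+\delta q^k[t-k]s^k\bigr)(1+\beta s).\tag{19}$$

We record a consequence for use in Section 5.

**Lemma 5.** *The coefficients of $\chi_m$ are polynomials in $\beta,\delta,v,q$. The complete symmetric functions $H_j^{(m)}$ of its roots lie in $\mathbb N[\beta,\delta,v,q]$. The product of its roots is*
$$\rho_m=\prod_{i=0}^{m-1}\bigl(q^iv+[i](\beta+\delta q^i)\bigr).$$

*Proof.* By (19), $\chi_m$ is the characteristic polynomial of a matrix $B$ with entries in $\mathbb N[\beta,\delta,v,q]$. The identities
$$\sum_jH_j^{(m)}y^j=\frac1{\det(1-yB)}=\exp\sum_{k\ge1}\frac{y^k\operatorname{tr}B^k}{k}$$
show that the coefficients of $H_j^{(m)}$ are integers and are nonnegative. Finally, the product of the roots is $\prod_{i<m}\beta(1+b_i)R_i$, which equals $\rho_m$ by (7). ∎

### Proof of Theorem B for $\xi=0$

By (6), it suffices to show that the coefficient of $\xi^{|\lambda|}$ in $\widetilde K_\lambda$ is $\succeq0$. This coefficient is given by (8), with $C_k$ replaced by $\alpha^k$ and $\mathcal X_t$ replaced by its coefficient of $\xi$, namely
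$$\mathcal X'_t=z(\alpha T_t+\gamma\delta_t\partial_t)+\delta_t(T_t+\beta\partial_t).$$
Put $L=\alpha+\gamma\delta_ts$ and $P=1+\beta s$. By (19),
$$\psi_{t,k}\circ\mathcal X_t'=[k]\,s^{k-1}LP+q^kv\,s^kL+\delta_t\,s^kP+\delta q^k[t-k]\,s^kLP.\tag{20}$$

Let $G_{k,j}$ be the coefficient of $s^j$ in (20). We have $\psi_{t,0}(1)=1$ and $\psi_{t,k}(1)=0$ for $k>0$. By (18) and Lemma 4, it suffices to show that every minor of $(G_{k,j}\,[j]!/[k]!)$ is $\succeq0$.

Take rows $k_1<\dots<k_m$ and columns $j_1<\dots<j_m$, and expand the minor of $G$ multilinearly using (20). Up to a nonnegative scalar, row $k$ becomes either *short* ($s^kL$ or $s^kP$) or *long* ($s^{k-1}LP$ or $s^kLP$). We claim that each resulting determinant is $\succeq0$.

Suppose row $k$ is short, say $s^kS$ with $S\in\{L,P\}$. There are two reductions:

- If row $k+1$ is present and equals $s^kLP$, subtracting a multiple of row $k$ turns it into a nonnegative multiple of $s^{k+1}S$.
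- If row $k-1$ is present and equals $s^{k-1}LP$, the same operation turns it into a nonnegative multiple of $s^{k-1}S$.

Each reduction makes a long row short, so the process stops. At that point the rows split into consecutive blocks, each a single short row or a maximal run of long rows. The last nonzero column of each block is at most the first nonzero column of the next.

Each block is totally positive, since the Toeplitz matrix of $LP$ is a product of two nonnegative bidiagonal matrices. Apart from zero columns, the whole matrix arises from the direct sum of the blocks by replacing some pairs of adjacent columns by their sums. This preserves total positivity, which proves the claim.

It remains to include the factors $[j_i]!/[k_i]!$. The first nonzero positions of the chosen rows are weakly increasing. So a nonzero determinant requires $j_i$ to be at least the first nonzero position of row $k_i$. Either $j_i\ge k_i$, or $j_i=k_i-1$ and that row carries the scalar $[k_i]$ from (20). In both cases the scalar times $[j_i]!/[k_i]!$ is $\succeq0$. ∎

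## 5. Hooks

Let $\lambda_2\le1$. We show separately that $\widetilde K_\lambda(0)\succeq0$ and $\widetilde K_\lambda(v)-\widetilde K_\lambda(0)\succeq0$.

The value $v=0$ is realized by $R=0$, $r=1$, $b=\delta/\beta$, with $\beta$ and $\delta$ still free. Every element of $\mathbb S$ is then $\succeq0$. So (15) gives $\widetilde K_\lambda(0)\succeq0$.

Write $\pi_{t,k}$ for $p_{t,k}$ at this specialization, and put $\pi_k=\pi_{n-1,k}$. We have $\partial_t\pi_{t+1,k}=[k]\pi_{t,k-1}$, and $z$ divides $\pi_{t,k}$ for $k\ge1$.

Since $\lambda$ is a hook, $F_{N_0},\dots,F_{N_{n-2}}$ have degree at most $n-1$. For these polynomials (10) is an equality. Expand them in the basis $\pi_k$ and use the total positivity of $A^{(n-1)}$ at $v=0$. With $F=F_{N_{n-1}}$, this gives, for general $v$,
$$\widetilde K_\lambda(v)=\sum_{i=0}^{n-1}\frac{\theta_i}{C_i}\,\mathcal D_n(\pi_0,\dots,\pi_{i-1},\pi_{i+1},\dots,\pi_{n-1},F),\tag{21}$$
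where $\theta_i\succeq0$ does not depend on $v$.

Computing in the Newton bases, (16) gives
$$\mathcal D_{m+1}(1,f_1,\dots,f_m)=\frac{1}{[m]!}\,\mathcal D_m(\partial_{m-1}f_1,\dots,\partial_{m-1}f_m).$$
Apply this $i$ times to the $i$th term of (21), and put $m=n-i$. That term becomes
$$\theta_i\,\mathcal D_m(\pi_{m-1,1},\dots,\pi_{m-1,m-1},\Phi_i)=\theta_i\,\mathcal D_m(z,\dots,z^{m-1},\Phi_i),$$
where
$$\Phi_i=\frac{\partial_{m-1}\cdots\partial_{n-2}F}{[i]!\,C_i}.$$

We claim that $\Phi_i\succeq0$. By (16), $(\partial_0\cdots\partial_{i-1}z^j)(v)/[i]!$ is the coefficient of $p_{i,i}$ in the Newton expansion of $z^j$. It vanishes for $j<i$. For $j\ge i$ it equals $H^{(i+1)}_{j-i}$, which lies in $\mathbb N[\beta,\delta,v,q]$ by Lemma 5. Replace $v$ by $z$ and $\delta$ by $\delta_{m-1}$. The claim then follows from (5), because $C_j/C_i\succeq0$ for $j\ge i$.

Multiplication by $z$ modulo $\chi_m$ has determinant $\rho_m$. Therefore
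$$\mathcal D_m(z,\dots,z^{m-1},z^j)=\begin{cases}(-1)^{m-1},&j=0,\\0,&0<j<m,\\ \rho_mH^{(m)}_{j-m},&j\ge m.\end{cases}$$
The terms with $j=0$ do not depend on $v$. All other terms are $\succeq0$ and divisible by $v$. Hence $\widetilde K_\lambda(v)-\widetilde K_\lambda(0)\succeq0$, which proves Theorem B for hooks. ∎

## 6. The case $q=0$

Set $q=0$ and $v=1$ in (8). The case $n=1$ is covered by Section 5, so let $n\ge2$. Only the operators $\mathcal X_t$ with $t\ge1$ occur, and they all equal
$$\mathcal Xf=\alpha z\left(\xi f(z)+\beta\,\frac{f(z)-f(\beta)}{z-\beta}\right)+(\gamma z+\beta)f(\beta).$$
The roots of $\chi_n$ are $\beta R$, $\beta(1+b)$, and $\beta$ repeated $n-2$ times. Thus
$$\chi_n=(z-\beta)^{n-2}\chi_2,\qquad\chi_2=z^2-(1+\beta+\delta)z+\beta.$$

Put $w_{k,m}=C_{k+m}\,z^m(z-\beta)^k$. Let $\mathcal C_n$ be the set of combinations, with coefficients $\succeq0$, of the exterior products
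$$w_{0,m_0}\wedge\dots\wedge w_{n-1,m_{n-1}},\qquad0\le m_0\le\dots\le m_{n-1}.$$
These products are modelled on the bialternant formula for Grothendieck polynomials. We use two facts.

**(i)** $\mathcal Xw_{0,m}$ is a nonnegative combination of the $w_{0,j}$ with $j\le m+1$. For $k\ge1$,
$$\mathcal Xw_{k,m}=w_{k,m+1}+\alpha\beta\,w_{k-1,m+1}.$$

**(ii)** If $m'\le m$, then $w_{k-1,m}$ is a multiple of $w_{k-1,m'}$ plus a nonnegative combination of the $w_{k,j}$ with $m'\le j<m$.

Fact (i) is read off from the formula for $\mathcal X$. Fact (ii) follows from
$$z^m=\beta^{m-m'}z^{m'}+(z-\beta)\sum_{j=m'}^{m-1}\beta^{m-1-j}z^j.$$

**Applying $\mathcal X$ to every factor preserves $\mathcal C_n$.** Expand the factors from left to right, starting with (i) for $k=0$. Suppose factor $k-1$ has become $w_{k-1,m'}$ with $m'\le m_{k-1}+1$. Modulo that factor, (i) and (ii) express $\mathcal Xw_{k,m_k}$ as a nonnegative combination of the $w_{k,j}$ with $m'\le j\le m_k+1$. This continues the induction.

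**The map $\omega\mapsto1\wedge\omega$ sends $\mathcal C_n$ into $\mathcal C_{n+1}$.** Start with $1=w_{0,0}$. Suppose factor $k-1$ has become $w_{k-1,m'}$ with $m'\le m_{k-1}$. The next factor is $w_{k-1,m_{k-1}}$. By (ii) it reduces to a nonnegative combination of the $w_{k,j}$ with $m'\le j<m_{k-1}$, which again continues the induction.

The product $F_{N_0}\wedge\dots\wedge F_{N_{n-1}}$ is built from $1$ by these two operations, so it lies in $\mathcal C_n$. It remains to evaluate $\mathcal D_n$ on the generators of $\mathcal C_n$.

Filter by powers of $z-\beta$, and use that multiplication by $z$ modulo $\chi_2$ has determinant $\beta$. This gives
$$\frac{\mathcal D_n(w_{0,m_0},\dots,w_{n-1,m_{n-1}})}{C_0\cdots C_{n-1}}=\beta^{m_0+\dots+m_{n-2}}\;u_{m_{n-1}-m_{n-2}}\prod_{k}\frac{C_{k+m_k}}{C_k},$$
where $u_j$ is the coefficient of $z$ in the remainder of $z^j(z-\beta)$ modulo $\chi_2$.

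The sequence $u_j$ satisfies the linear recurrence with characteristic polynomial $\chi_2$, with $u_0=1$ and $u_1=1+\delta$. So does the upper-left entry of
$$\begin{pmatrix}1+\delta&\beta\\\delta&\beta\end{pmatrix}^{j}.$$
Hence $u_j\succeq0$, and so $\widetilde K_\lambda\succeq0$. This completes the proof of Theorem B. ∎

## 7. What remains open

Theorem A does not imply Rains' conjecture, because $b$, $r$ and $R$ are in general quadratic irrationalities in $\beta,\delta,q$. The conjecture remains open for shapes containing a $2\times2$ square when all six parameters are treated as indeterminates.
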